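\documentclass[10pt,leqno,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\vep}{\varepsilon}

\title{A short proof of global existence for two-dimensional
wave-Klein-Gordon systems with strong couplings in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duan and Ma on small global solutions
of wave-Klein-Gordon systems in $\RR^{2+1}$ whose wave equation has a
Klein-Gordon source in divergence form. The main step is an energy inequality
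on hyperboloids in which such a source gains a full power of the hyperbolic
time, at the cost of one Lorentz boost. Together with an ordinary differential
equation along rays, it closes a bootstrap argument with five boosts. No
conformal energy, ghost weight or extra decay near the light cone is needed.
The result covers the Klein-Gordon-Zakharov system with general small, regular,
compactly supported data.
\end{abstract}

\section{Introduction}

\subsection{Objective and main result}

Let $\Box=\del_t^2-\Delta$ in $\RR^{2+1}$ and let $c>0$. We study the two systems
\begin{subequations}\label{main}
\begin{align}
\Box u&=A^{\alpha}\del_\alpha(v^2), & \Box v+c^2v&=B^\alpha v\,\del_\alpha u;
\label{main-a}\\
\Box u&=A^{\alpha\beta}\del_\alpha\del_\beta(v^2), & \Box v+c^2v&=Buv,
\label{main-b}
\end{align}
\end{subequations}
with arbitrary real constant coefficients and with data
\begin{equation}\label{data}
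(u,\del_tu,v,\del_tv)|_{t=2}=(u_0,u_1,v_0,v_1).
\end{equation}
Throughout, $v$ may be vector-valued, and $v^2$ is then its squared length.
Duan and Ma \cite[Theorem 1.1]{DM} proved that, for some $N\ge9$, compactly
supported data which are small in $H^{N+1}\times H^N$ give global solutions.
Our objective is a simpler proof. It yields the following statement, which
contains theirs. We write $r=|x|$ and $s=\sqrt{t^2-r^2}$.

\begin{theorem}\label{thm-main}
There are $\vep_0>0$ and $C>0$, depending only on the system, with the
following property. Let $N\ge7$ be an integer. Let
$(u_0,u_1),(v_0,v_1)\in H^{N+1}\times H^N$ be compactly supported in
$\{|x|<1\}$, with
\[
\|u_0\|_{H^8}+\|v_0\|_{H^8}+\|u_1\|_{H^7}+\|v_1\|_{H^7}\le\vep\le\vep_0 .
\]
Then the local solution of \eqref{main-a} or \eqref{main-b} with data
\eqref{data} extends to all $t\ge2$. It vanishes for $r\ge t-1$, and for
$r<t-1$ it satisfies
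\[
t|v|+s|\del u|\le C\vep\quad\text{for \eqref{main-a}},\qquad
t|v|+s|u|\le C\vep\quad\text{for \eqref{main-b}}.
\]
\end{theorem}

Solutions are taken in the usual classes. With
$Z^k=C_tH^{k+1}\cap C^1_tH^k$, these are $(u,v)\in Z^N\times Z^N$ for
\eqref{main-a} and $(u,v)\in Z^{N-1}\times Z^N$ for \eqref{main-b}.

System \eqref{main-a} is the quadratic part of the equations for perturbations
of certain totally geodesic wave maps \cite{AC}. After \cite{DM}, Dong and
Wyatt \cite{DW} found a simpler proof for this system, which allows cubic terms
and needs only $N\ge3$. They bound the lower-order energies uniformly. To do so
they decompose $u$ into two auxiliary waves, and use the conformal energy, a
Hessian estimate and an exchange of powers of $t-r$ between the two fields.
Their theorem does not cover \eqref{main-b}.

System \eqref{main-b} contains the Klein-Gordon-Zakharov system. For wave data
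of a restricted form, this was treated in \cite{Dong,Ma}, and in \cite{DoMa}
without compact support. Dong, Guo and Li \cite{DGL} treat general localized
data with $N\ge16$. They use an auxiliary wave, weighted energies and an
induction on the order of derivatives. They also show that $v$ need not scatter
linearly.

The proof below handles both systems at once. It does not address cubic terms,
non-compact data or scattering, and for \eqref{main-a} it asks for more
regularity than \cite{DW}.

\subsection{Main difficulties and strategy of proof}

On the hyperboloids $\{s=\text{const}\}$, the $L^2$ norms of the quadratic
terms decay at best like $s^{-1}$. The top-order energy estimate therefore
closes only if the factors which carry no vector field decay at exactly the
linear rate. That rate has to be recovered from energies which grow. In
\cite{DM} this is done with a primitive solving $\Box w=v^2$, Hessian bounds,
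the conformal energy, extra decay of $v$ near the light cone, integration along
hyperbolas and along rays, and an induction on the order. We use two
observations instead.

The first concerns the wave component. In the variables $(s,x)$, a divergence
has the form $\del_\beta F^\beta=\delb_sG+R$, where $\delb_s$ is the derivative
in $s$ and $R$ is smaller than $G$ by a factor $s^{-1}$. We run the ordinary
energy argument for $\Box f=\del_\beta F^\beta$ with $\delb_sf-G$ in place of
$\delb_sf$. Then every error term carries the factor $s^{-1}$
(Proposition~\ref{prop-energy}). This bounds the wave energy uniformly below
the top order, even though the Klein-Gordon energy is allowed to grow like a
power of $s$. The sharp decay of the wave follows from the Sobolev inequality.

The second concerns the Klein-Gordon component. Along a ray from the origin,
$tv$ is an oscillator whose mass is perturbed by the wave. Its amplitude stays
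bounded if the mass has small total variation along the ray. This follows from
a one-line identity and the crude bounds given by the energies.

Both steps have room to spare. We commute only with boosts, and we let the
energies of orders four and five grow like $s^{1/4}$ and $s^{1/2}$.

Proposition~\ref{prop-energy}(ii) is the only ingredient for which we know no
earlier source. The hyperboloidal framework comes from \cite{Kl,Ho,LM}, and the
expression of $\Box$ in the variables $(s,x)$ is used for instance in
\cite{MH}. Integration along rays is due to Klainerman \cite{Kl}; versions with
a variable mass appear in \cite{LM2,DM}, and the same view of the coupling is
central in \cite{DGL}. Lemma~\ref{lem-S} is a variant of the Hessian estimates
of \cite{KS,LM}. Splitting a wave into a free part and a derivative follows
Katayama \cite{Ka} and \cite{DM}. We do it only for \eqref{main-b}, and remove
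only one derivative. Obtaining the sharp wave decay from bounded lower-order
energies is the strategy of \cite{DW}.

Section~\ref{sec-tools} proves the linear estimates. Section~\ref{sec-ref}
puts the two systems in a common form, and Section~\ref{sec-proof} contains the
bootstrap argument. Apart from textbook facts (local existence theory, Sobolev
embedding, Poisson's formula), everything is proved here.

\section{Technical tools}\label{sec-tools}

\subsection{Notation and calculus on hyperboloids}

Greek indices range over $\{0,1,2\}$ and Latin indices over $\{1,2\}$. Repeated
indices are summed. The letter $C$ denotes constants depending only on the
system. Let $\Kcal=\{r<t-1\}$ and $\Hcal_s=\{t=\sqrt{s^2+r^2}\}$. The norm
$\|\cdot\|_{L^2(\Hcal_s)}$ is taken with respect to $dx$. Unless stated
otherwise, functions in this section are smooth for $2\le s\le s_1$ and vanish
outside $\Kcal$. Since $t<(s^2+1)/2$ on $\Hcal_s\cap\Kcal$, they have compact
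support.

\paragraph*{Vector fields.}
Let $L_a=x^a\del_t+t\del_a$ and $S=t\del_t+x^a\del_a$. The coordinate vector
fields of the variables $(s,x)$ are
\[
\delb_s=(s/t)\del_t,\qquad \delb_a=t^{-1}L_a .
\]
With $X:=x^a\delb_a=(x^a/t)L_a$ we have
\begin{equation}\label{frame}
\del_t=(t/s)\delb_s,\qquad \del_a=\delb_a-(x^a/s)\delb_s,\qquad S=s\delb_s+X .
\end{equation}
Since $(\del_ts)^2-|\nabla s|^2=1$ and $\Box s=2/s$, the chain rule gives
\begin{equation}\label{box}
\Box=\delb_s^2+T\delb_s-\sum_a\delb_a^2,\qquad T:=\frac2s\,(X+1).
\end{equation}
The operator $T$ is skew-symmetric on $L^2(\Hcal_s)$, because
$q\,Tq=s^{-1}\delb_a(x^aq^2)$.

The boosts commute with $\Box$, and $[L_a,\del_\alpha]$ is a constant-coefficient
derivative. For a product $L^J$ of $|J|$ boosts, it follows that
\begin{equation}\label{comm}
L^J\del_\alpha\ \text{ is a constant linear combination of the }\
\del_\beta L^{J'},\quad |J'|\le|J|.
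\end{equation}
We put
\[
|f|_k=\sum_{|J|\le k}|L^Jf|,\qquad
\|f\|_k=\big\||f|_k\big\|_{L^2(\Hcal_s)},\qquad
\|f\|_k^*=\big\|(s/t)|f|_k\big\|_{L^2(\Hcal_s)} .
\]
From $L_as=0$, $L_at=x^a$ and $L_ax^b=t\delta_{ab}$ we get
\begin{equation}\label{tang}
t|\delb_af|+|Xf|\le C|f|_1,\qquad t^2|\delb_a\delb_bf|+|X^2f|\le C|f|_2 .
\end{equation}

\paragraph*{Sobolev and product estimates.}

\begin{lemma}\label{lem-sob}
On $\Hcal_s$ and for $k\le3$, we have $t|f|_k\le C\|f\|_{k+2}$ and
$s|f|_k\le C\|f\|^*_{k+2}$. Moreover,
\begin{align}
s\|fg\|_4&\le C\|f\|_4^*\|g\|_4,\label{prod4}\\
s\|fg\|_5&\le C\Big(\|f\|_4^*\|g\|_4+\|g\|_5\sup_{\Hcal_s}s|f|
+\|f\|_5^*\sup_{\Hcal_s}t|g|\Big).\label{prod5}
\end{align}
\end{lemma}

\begin{proof}
Fix $(t_0,x_0)\in\Hcal_s$. On the disc $D=\{|x-x_0|\le t_0/2\}$ of $\Hcal_s$ we
have $t_0/2\le t\le3t_0/2$. The embedding $H^2\subset L^\infty$, rescaled to
$D$, and \eqref{tang} give $t_0|f(t_0,x_0)|\le C\||f|_2\|_{L^2(D)}$. Since
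$s/t$ is comparable to $s/t_0$ on $D$, both pointwise bounds follow by applying
this to $L^Jf$.

Next consider a term $s|L^If||L^Jg|$ with $|I|+|J|\le5$ and $|I|,|J|\le4$. If
$|I|\le2$, we use $s|L^If|\le C\|f\|_4^*$. Otherwise $|J|\le2$; we write the
term as $(s/t)|L^If|\cdot t|L^Jg|$ and use $t|L^Jg|\le C\|g\|_4$. In both cases
its $L^2$ norm is at most $C\|f\|_4^*\|g\|_4$. This proves \eqref{prod4}. In
\eqref{prod5} the only other terms have $(|I|,|J|)=(0,5)$ or $(5,0)$, and they
give the last two summands.
\end{proof}

\paragraph*{Energy estimates.}
For $m\in\{0,c\}$ and $k\le 5$, define
\[
\Ecal^k_m(s,f)=\sum_{|J|\le k}
\big\|(\delb_sL^Jf,\ \delb_1L^Jf,\ \delb_2L^Jf,\ mL^Jf)\big\|_{L^2(\Hcal_s)} .
\]
By \eqref{frame}, \eqref{comm} and Lemma~\ref{lem-sob},
\begin{equation}\label{control}
\|\del f\|_k^*+m\|f\|_k\le C\Ecal^k_m(s,f),\qquad
s|\del f|_2+mt|f|_2\le C\Ecal^4_m(s,f).
\end{equation}

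\begin{proposition}\label{prop-energy}
\emph{(i)} For every $f$,
\[
\Ecal^k_m(s,f)\le\Ecal^k_m(2,f)+C\int_2^s\|\Box f+m^2f\|_k(\tau)\,d\tau .
\]
\emph{(ii)} Suppose that $\Box f=\del_\beta F^\beta$, and set
$\Lambda(s)=\big\|(t/s)|F|_{k+1}\big\|_{L^2(\Hcal_s)}$. Then
\[
\Ecal^k_0(s,f)\le C\Big(\Ecal^k_0(2,f)+\sup_{[2,s]}\Lambda
+\int_2^s\Lambda(\tau)\,\frac{d\tau}{\tau}\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{comm}, boosts preserve the divergence form of the source, so it is
enough to take $k=0$. Suppose that $\Box f+m^2f=\delb_sG+R$, where $m=0$ or
$G=0$. Put $q=\delb_sf-G$ and $p_a=\delb_af$. By \eqref{box},
\begin{equation}\label{sym}
\begin{aligned}
\delb_sq+Tq-\delb_ap_a+m(mf)&=R-TG,\\
\delb_sp_a-\delb_aq&=\delb_aG,\\
\delb_s(mf)-mq&=0 .
\end{aligned}
\end{equation}
Multiply these equations by $q$, $p_a$ and $mf$, add them, and integrate in
$x$. On the left only the $s$-derivatives survive. By \eqref{tang},
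$|TG|+|\delb_aG|\le Cs^{-1}|G|_1$. Hence
$Y(s)=\|(q,p_1,p_2,mf)\|_{L^2(\Hcal_s)}$ satisfies
\begin{equation}\label{Y}
Y(s)\le Y(2)+C\int_2^s\big\||R|+\tau^{-1}|G|_1\big\|_{L^2(\Hcal_\tau)}\,d\tau .
\end{equation}
Taking $G=0$ proves (i).

For (ii), we use \eqref{frame} and $\delb_s(t/s)=-r^2/(ts^2)$ to write
$\del_\beta F^\beta=\delb_sG+R$ with
\[
G=\frac{tF^0-x^aF^a}{s},\qquad
R=\delb_aF^a+\frac{r^2}{ts^2}F^0-\frac{x^a}{s^2}F^a .
\]
Since $r\le t$ and $s\le t$, we have $|G|_1+s|R|\le C(t/s)|F|_1$. The integrand
in \eqref{Y} is thus at most $C\Lambda(\tau)/\tau$. Finally,
$|Y(s)-\Ecal^0_0(s,f)|\le\|G\|_{L^2(\Hcal_s)}\le C\Lambda(s)$.
\end{proof}

\subsection{Linear estimates for the wave equation}

\paragraph*{Variation of the gradient along rays.}

\begin{lemma}\label{lem-S}
We have $|S\del_\alpha f|\le t|\Box f|+C|\del f|_1$.
\end{lemma}

\begin{proof}
Expanding both sides, one checks that
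\[
S\del_tf=t\Box f+L_a\del_af,\qquad
S\del_af=-x^a\Box f+L_a\del_tf+t^{-1}(x^bL_a-x^aL_b)\del_bf .\qedhere
\]
\end{proof}

\paragraph*{Decay of free waves.}
The next bound is classical. It is needed only for \eqref{main-b}.

\begin{lemma}\label{lem-free}
Let $h$ be a smooth solution of $\Box h=0$ in $\{t\ge2\}$ which vanishes outside
$\Kcal$. Then $s|h|\le CM$ in $\Kcal\cap\{t\ge2\}$, where
$M=\sup_{2\le t\le4}(|h|+|\del_th|)$.
\end{lemma}

\begin{proof}
We may assume $t\ge4$. Let $\chi(t)$ be smooth, equal to $0$ for $t\le2$ and to
$1$ for $t\ge3$. Then $\Box(\chi h)=\chi''h+2\chi'\del_th$ is bounded by $CM$
and supported in $[2,3]\times\{|y|\le2\}$. For $\tau\le3$ we have
$t-\tau\ge t/4$. Poisson's formula therefore gives
\begin{align*}
|h(t,x)|&\le CM\int_{|y|\le2}\int_2^3
\big((t-\tau)^2-|x-y|^2\big)_+^{-1/2}\,d\tau\,dy\\
&\le CMt^{-1/2}\int_{|y|\le2}\int_2^3(t-\tau-|x-y|)_+^{-1/2}\,d\tau\,dy ,
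\end{align*}
where $z_+^{-1/2}=0$ for $z\le0$. The last $\tau$-integral never exceeds $2$.
If $t-r\ge10$, then $t-\tau-|x-y|\ge(t-r)/2$. So this integral is always at
most $C(t-r)^{-1/2}$, and we conclude with $s^2\le2t(t-r)$.
\end{proof}

\subsection{Linear estimate for the Klein-Gordon equation}

\begin{proposition}\label{prop-ode}
Let $\Box v+c^2v=nv$ for $2\le s\le s_1$, where $n$ is real and
\begin{equation}\label{mass}
|n|\le\frac{c^2}2,\qquad
\int_2^{s_1}\sup_{\Hcal_\tau}|Sn|\,\frac{d\tau}{\tau}\le1 .
\end{equation}
Write $V(s)=\Ecal^4_c(s,v)$. Then on $\Hcal_s$,
\[
t|v|+s|\del v|\le C\Big(V(2)+\frac{V(s)}s
+\int_2^s\frac{V(\tau)}{\tau^2}\,d\tau\Big).
\]
\end{proposition}

\begin{proof}
Let $\Lcal=s^{-1}S=\delb_s+s^{-1}X$. Its integral curves are the rays from the
origin, parametrized by $s$, and $t/s$ is constant along them. Since $\delb_s$
commutes with $X$ and $Xs=0$,
\[
\Lcal^2(sv)=s\big(\delb_s^2+T\delb_s\big)v+s^{-1}(X^2+X)v .
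\]
Multiply by $t/s$ and use \eqref{box}. Along any ray, with $'=\Lcal$, the
function $\phi=tv$ then satisfies
\[
\phi''+(c^2-n)\phi=\rho,\qquad
\rho:=t\sum_a\delb_a^2v+\frac t{s^2}(X^2+X)v .
\]
By \eqref{tang} and \eqref{control}, $|\rho|\le Cs^{-2}t|v|_2\le Cs^{-2}V(s)$.

Let $e^2=|\phi'|^2+(c^2-n)|\phi|^2$, which is comparable to
$|\phi'|^2+|\phi|^2$. Then
\[
(e^2)'=2\phi'\cdot\rho-n'|\phi|^2\le2e|\rho|+2c^{-2}s^{-1}|Sn|\,e^2 .
\]
Gronwall's inequality and \eqref{mass} yield
\[
e(s)\le C\Big(e(2)+\int_2^s\tau^{-2}V(\tau)\,d\tau\Big).
\]
It remains to relate $\phi'$ to $\del v$. We have
\[
\phi'=s\del_tv+(t/s)(v+Xv),\qquad s\del_av=(s/t)L_av-(x^a/t)\,s\del_tv .
\]
By \eqref{control}, the first identity gives $e(2)\le CV(2)$, and the two
together give $s|\del v|\le C|\phi'|+CV(s)/s$.
\end{proof}

\section{Reformulation of the systems}\label{sec-ref}

\subsection{Construction of the auxiliary system}

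Both systems reduce to
\begin{equation}\label{aux}
\left\{
\begin{aligned}
&\Box h=0,\\
&\Box w=P^\beta\del_\beta(v^2),\\
&\Box v+c^2v=nv,\qquad n:=\kappa h+Q^\alpha\cdot\del_\alpha w ,
\end{aligned}
\right.
\end{equation}
where $h$ is scalar, $w$ takes values in $\RR^d$, and $\kappa\in\RR$ and
$P^\beta,Q^\alpha\in\RR^d$ are constants. System \eqref{main-a} is the case
$d=1$, $w=u$, $h=0$.

For \eqref{main-b} we take $d=3$ and consider
\begin{equation}\label{aux-b}
\Box h=0,\qquad \Box w_\beta=\del_\beta(v^2),\qquad
\Box v+c^2v=B\big(h+A^{\alpha\beta}\del_\alpha w_\beta\big)v .
\end{equation}
At $t=2$, we give $v$ the data $(v_0,v_1)$ and set
\begin{equation}\label{aux-data}
w=\del_tw=0,\qquad h=u_0,\qquad
\del_th=u_1-2A^{00}v_0\cdot v_1-A^{0a}\del_a(v_0^2).
\end{equation}
These data lie in $H^{N+1}\times H^N$, are compactly supported in $\{|x|<1\}$,
and have size at most $C\vep$ in $H^8\times H^7$.

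\begin{lemma}\label{lem-equiv}
On any time interval $[2,t_1)$, the formula
$u=h+A^{\alpha\beta}\del_\alpha w_\beta$ maps the solutions $(h,w,v)\in Z^N$ of
\eqref{aux-b}, \eqref{aux-data} onto the solutions $(u,v)\in Z^{N-1}\times Z^N$
of \eqref{main-b}, \eqref{data}.
\end{lemma}

\begin{proof}
Let $v$ be the Klein-Gordon component of a solution of either problem. Let
$h,w\in Z^N$ solve the two linear wave equations in \eqref{aux-b} with data
\eqref{aux-data}, and put
$\tilde u=h+A^{\alpha\beta}\del_\alpha w_\beta\in Z^{N-1}$. Then
$\Box\tilde u=A^{\alpha\beta}\del_\alpha\del_\beta(v^2)$. At $t=2$ we have
$\tilde u=u_0$ and
\[
\del_t\tilde u=\del_th+A^{0\beta}\del_t^2w_\beta
=\del_th+A^{0\beta}\del_\beta(v^2)=u_1 .
\]
So $\tilde u$ is the unique solution of the wave equation in \eqref{main-b} with
data $(u_0,u_1)$, and the two Klein-Gordon equations coincide.
\end{proof}

\subsection{Main result for the auxiliary system}

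\begin{theorem}\label{thm-aux}
There is $\vep_0>0$, depending only on the system \eqref{aux}, such that the
following holds. Let $N\ge7$. Suppose that the data of $(h,w,v)$ at $t=2$ lie in
$H^{N+1}\times H^N$, are compactly supported in $\{|x|<1\}$, and have norm at
most $\vep\le\vep_0$ in $H^8\times H^7$. Then \eqref{aux} has a unique global
solution in $Z^N$. It vanishes outside $\Kcal$, and in $\Kcal$
\begin{equation}\label{decay}
t|v|+s\big(|\del v|+|\del w|+|h|\big)\le C\vep .
\end{equation}
\end{theorem}

In view of Lemma~\ref{lem-equiv}, this implies Theorem~\ref{thm-main}.

\section{Proof of Theorem \ref{thm-aux}}\label{sec-proof}

\subsection{Local theory and bounds on $h$}

The system \eqref{aux} has the form $\Box U=F(U,\del U)$, with $F$ a polynomial
and $F(0)=0$. We use the standard local theory for such systems; see
\cite[Section 6.4]{Ho} and \cite[Chapter 16]{Ta}. There is a unique maximal
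solution in $Z^N$. It propagates with speed at most one, depends continuously on
the data, and is smooth if the data are. It can be continued as long as $U$ and
$\del U$ stay bounded. For small $\vep$, it exists on $[2,4]$ with norm at most
$C\vep$ in $Z^7$.

It suffices to treat smooth data. Indeed, once \eqref{decay} is known for
mollified data, it passes by continuous dependence to the given solution on its
whole lifespan. Then $U$ and $\del U$ are bounded on bounded time intervals,
since $h$ is a free wave and $w$ is recovered by integrating $\del_tw$. So the
lifespan is infinite.

The solution vanishes outside $\Kcal$. By the equations and
$H^2\subset L^\infty$,
\begin{equation}\label{local}
|\del^I(h,w,v)|\le C\vep\qquad\text{for } |I|\le6,\ 2\le t\le4 .
\end{equation}
This covers the part of $\Kcal\cap\{t\ge2\}$ where $s\le2$, because $t<5/2$
there. The functions $L^Jh$ and $Sh$ are free waves, so Lemma~\ref{lem-free}
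and \eqref{local} give
\begin{equation}\label{h}
|h|_5+|Sh|\le C\vep s^{-1}\quad\text{in }\Kcal\cap\{t\ge2\}.
\end{equation}

From $\Hcal_2$ on, we use $s$ as the time variable. By \eqref{sym} with $G=0$,
the equations \eqref{aux} form a semilinear symmetric hyperbolic system for
$(U,\delb_sU,\delb_aU)$. Its coefficients are smooth, and the supports stay in a
compact set while $s$ is bounded. Hence the same local theory and continuation
criterion apply.

\subsection{Bootstrap assumption and direct bounds}

Write $W_k=\Ecal^k_0(s,w)$ and $V_k=\Ecal^k_c(s,v)$. By \eqref{local},
$W_5(2)+V_5(2)\le C_0\vep$, where $C_0\ge1$ depends only on the system. Let
$C_1>C_0$ be a constant to be chosen, and let $C_1\vep\le1$. Assume that the
solution exists for $s\in[2,s_1]$ and satisfies
\begin{equation}\label{boot}
W_4\le C_1\vep,\qquad V_4\le C_1\vep s^{1/4},\qquad
W_5+V_5\le C_1\vep s^{1/2}.
\end{equation}
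The constants $C$ below do not depend on $C_1$, $\vep$ or $s_1$. By
\eqref{control},
\begin{equation}\label{direct}
s|\del w|_2\le CC_1\vep,\qquad t|v|_2+s|\del v|_2\le CC_1\vep s^{1/4}.
\end{equation}

\subsection{Uniform lower-order energy bound for the wave component}

We apply Proposition~\ref{prop-energy}(ii) to $w$, with $k=4$ and
$F^\beta=P^\beta v^2$. Since $|v^2|_5\le C|v|_2|v|_5$,
\[
\Lambda(s)\le Cs^{-1}\|v\|_5\,\sup_{\Hcal_s}t|v|_2\le C(C_1\vep)^2s^{-1/4}.
\]
Thus $\Lambda$ is bounded and $\Lambda(s)/s$ is integrable, so that
\begin{equation}\label{imp1}
W_4\le C\big(\vep+(C_1\vep)^2\big).
\end{equation}

\subsection{Sharp decay of the Klein-Gordon component}

By \eqref{h} and \eqref{direct}, $|n|\le CC_1\vep s^{-1}$. Using also
Lemma~\ref{lem-S} and $|\Box w|\le C|v||\del v|$, we find
\[
|Sn|\le C\big(|Sh|+t|v||\del v|+|\del w|_1\big)\le CC_1\vep s^{-1/2}.
\]
So \eqref{mass} holds if $C_1\vep$ is small enough. As
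$V_4\le C_1\vep s^{1/4}$, Proposition~\ref{prop-ode} gives
\begin{equation}\label{sharp}
t|v|+s|\del v|\le CC_1\vep .
\end{equation}

\subsection{Improved energy bounds}

By \eqref{h}, $s\|hv\|_k\le C\vep V_k$ for $k\le5$. For the other products we
apply Lemma~\ref{lem-sob} with $g=v$ and with $f=\del w$ or $f=\del v$. The
suprema in \eqref{prod5} are at most $CC_1\vep$, by \eqref{direct} and
\eqref{sharp}. With \eqref{control} and \eqref{boot}, we obtain
\begin{align*}
s\|nv\|_4&\le C(\vep+W_4)V_4\le C(C_1\vep)^2s^{1/4},\\
s\|nv\|_5&\le C\big(W_4V_4+C_1\vep(V_5+W_5)\big)\le C(C_1\vep)^2s^{1/2},\\
s\|\del(v^2)\|_5&\le C\big(V_4^2+C_1\vep V_5\big)\le C(C_1\vep)^2s^{1/2}.
\end{align*}
We divide by $s$ and integrate. Proposition~\ref{prop-energy}(i) then yields
\begin{equation}\label{imp2}
V_4\le C\big(\vep+(C_1\vep)^2\big)s^{1/4},\qquad
W_5+V_5\le C\big(\vep+(C_1\vep)^2\big)s^{1/2}.
\end{equation}

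\subsection{Conclusion of the bootstrap argument}

Let $C_*\ge C_0$ bound the constants in \eqref{imp1} and \eqref{imp2}, and take
$C_1=4C_*$. Choose $\vep_0\le C_1^{-2}$ so small that \eqref{local} and
\eqref{mass} hold. Then $C_*(\vep+(C_1\vep)^2)\le C_1\vep/2$, so \eqref{boot}
holds with $C_1/2$ in place of $C_1$.

The bounds \eqref{h} and \eqref{direct} rule out blow-up at a finite value of
$s$. By continuity, the solution exists and satisfies \eqref{boot} for all
$s\ge2$. Together with the local solution, it defines a smooth solution in
$\{t\ge2\}$. The estimate \eqref{decay} follows from \eqref{local}, \eqref{h},
\eqref{direct} and \eqref{sharp}. This proves Theorem~\ref{thm-aux}, and with it
Theorem~\ref{thm-main}.\qed

\subsection{Application to the Klein-Gordon-Zakharov system}

The system
\[
\Box u=\Delta|E|^2,\qquad \Box E+E=-uE,\qquad E=(E^1,E^2),
\]
is \eqref{main-b} with $v=E$, $c=1$, $B=-1$ and
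$A^{\alpha\beta}\del_\alpha\del_\beta=\Delta$. By Theorem~\ref{thm-main}, all
data which are compactly supported in $\{|x|<1\}$ and of small size $\vep$ in
$H^8\times H^7$ give global solutions. These satisfy $|E|\le C\vep t^{-1}$ and
$|u|\le C\vep t^{-1/2}(t-r)^{-1/2}$ in $\Kcal$.

\begin{thebibliography}{99}

\bibitem{AC} L.~Abbrescia, Y.~Chen, Global stability of some totally geodesic
wave maps, arXiv:1907.07226.

\bibitem{Dong} S.~Dong, Asymptotic behavior of the solution to the
Klein-Gordon-Zakharov model in dimension two, arXiv:2006.04443.

\bibitem{DGL} S.~Dong, Z.~Guo, K.~Li, Scattering for the Klein-Gordon-Zakharov
system in two dimensions, arXiv:2508.07154.

\bibitem{DoMa} S.~Dong, Y.~Ma, Global existence and scattering of the
Klein-Gordon-Zakharov system in two space dimensions, arXiv:2111.00244.

\bibitem{DW} S.~Dong, Z.~Wyatt, Stability of some two dimensional wave maps: a
wave--Klein-Gordon model, arXiv:2103.05318.

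\bibitem{DM} S.~Duan, Y.~Ma, Global solutions of wave-Klein-Gordon system in two
spatial dimensions with strong couplings in divergence form, arXiv:2010.08951.

\bibitem{Ho} L.~H\"ormander, Lectures on nonlinear hyperbolic differential
equations, Springer, 1997.

\bibitem{Ka} S.~Katayama, Global existence for coupled systems of nonlinear wave
and Klein-Gordon equations in three space dimensions, Math. Z. 270 (2012)
487--513.

\bibitem{Kl} S.~Klainerman, Global existence of small amplitude solutions to
nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl.
Math. 38 (1985) 631--641.

\bibitem{KS} S.~Klainerman, T.~Sideris, On almost global existence for
nonrelativistic wave equations in 3D, Comm. Pure Appl. Math. 49 (1996) 307--321.

\bibitem{LM} P.~G.~LeFloch, Y.~Ma, The hyperboloidal foliation method, World
Scientific, 2015.

\bibitem{LM2} P.~G.~LeFloch, Y.~Ma, The global nonlinear stability of Minkowski
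space for self-gravitating massive fields. The wave-Klein-Gordon model, Comm.
Math. Phys. 346 (2016) 603--665.

\bibitem{Ma} Y.~Ma, Global solutions of nonlinear wave-Klein-Gordon system in
two spatial dimensions: a prototype of strong coupling case, J. Differential
Equations 287 (2021) 236--294.

\bibitem{MH} Y.~Ma, H.~Huang, A conformal-type energy inequality on hyperboloids
and its application to quasi-linear wave equation in $\RR^{3+1}$,
arXiv:1711.00498.

\bibitem{Ta} M.~E.~Taylor, Partial differential equations III: Nonlinear
equations, 2nd ed., Springer, 2011.

\end{thebibliography}
\end{document}
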